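\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\scalar}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Kronecker's Theorem for Linear Recurrences by Duality]{Kronecker's Theorem for Linear
Recurrences by Duality: short proofs of the Theorems of Dubbini and Monge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a real algebraic number of degree $d$ with minimal integral polynomial $A(x)$.
Dubbini and Monge found an $\epsilon\leq 2^{[d/2]}/M(A)$, where $M$ is the Mahler measure, such that
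the line spanned by $(1,\alpha,\dots,\alpha^{m-1})$ is $\epsilon$-dense modulo $1$ for all $m$. We
give a short proof of their theorem in its full form, by passing to a dual problem about the heights
of the multiples of $A(x)$. The same proof allows $2^{[d/2]}$ to be replaced by
$\sqrt{e([d/2]+1)}$.

We also obtain their asymptotic lower bound $1/M(A)$ from the Cauchy--Binet formula, with an
explicit rate, and their description of the $p$-adic recurrences of fixed length from the
ultrametric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_m:\R^m\to\T^m=\R^m/\Z^m$ be the quotient map. By Kronecker's Theorem, a line $\R\theta$ has
dense image in $\T^m$ exactly when the coordinates of $\theta$ satisfy no rational linear relation.
Dubbini and Monge \cite{DM} measured the gaps left by the line when all the relations come from one
linear recurrence, and showed that their size is governed by the Mahler measure of the
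characteristic polynomial. The purpose of this paper is to give simpler proofs of their results.

Throughout, $A(x)=\sum_{i=0}^d a_ix^i=a_d\prod_{i=1}^d(x-\alpha_i)$ is a primitive integral
polynomial of degree $d\geq1$ with $a_0\neq0$. A finite or infinite sequence $u_1,u_2,\dots$ is a
\emph{recurrence} if $\sum_{i=0}^d a_iu_{i+j}=0$ for every $j\geq1$ for which the sum is defined. We
fix a real recurrence $\theta_1,\theta_2,\dots$ whose first $d$ terms are linearly independent over
$\Q$, and put
\[
  S_m=\{\pi_m(t\theta_1,\dots,t\theta_m)\ :\ t\in\R\}.
\]
The basic example is $\theta_i=\alpha^{i-1}$, where $\alpha\neq0$ is a real algebraic number with
minimal polynomial $A$. The set $S_m$ is dense for $m\leq d$, so we always assume that
\[
  n=m-d\geq1.
\]

\subsection{\texorpdfstring{$\epsilon$}{epsilon}-density}
For $\epsilon>0$ write $I_\epsilon=[-\epsilon/2,\epsilon/2]^m$.

\begin{defin*}
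A set $S\subseteq\T^m$ is \emph{$\epsilon$-dense} if $S+\pi_m(I_\epsilon)$ is dense in $\T^m$.
\end{defin*}

As $I_\epsilon$ is compact, this amounts to $\overline S+\pi_m(I_\epsilon)=\T^m$.

\subsection{Mahler measure and height}
For a nonzero complex polynomial $F(x)=\sum f_ix^i=c\prod(x-\beta_i)$, the \emph{height} is
$H(F)=\max|f_i|$ and the \emph{Mahler measure} is $M(F)=|c|\prod\max\{1,|\beta_i|\}$. For $\rho>0$
we set
\begin{equation}\label{eq:Mrho}
  M_\rho(F)=M(F(\rho x))=|c|\prod\max\{\rho,|\beta_i|\}.
\end{equation}
The product shows that $M_\rho$ is multiplicative and that $M_\rho(F)\geq|F(0)|$. We shall use
Landau's inequality \cite{Landau}, which states that $M(F)^2\leq\sum|f_i|^2$.

\subsection{Newton polygon}\label{sec:newton}
The following notation is needed only for Theorem \ref{teo3}. Fix a prime $p$, with valuation $v_p$.
The Newton polygon of $A$ is the lower boundary of the convex hull of the points $(i,v_p(a_i))$ with
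$a_i\neq0$. Let $0=w_0<\dots<w_r=d$ be the abscissae of its vertices and $\sigma_1<\dots<\sigma_r$
the slopes of its edges. Thus $v_p(a_i)-\sigma_ki$ takes its least value for the first time at
$i=w_{k-1}$ and for the last time at $i=w_k$. We put $J_k=\{w_{k-1}+1,\dots,w_k\}$ and
$\ell_k=w_k-w_{k-1}$.

\subsection{Main results}
The main theorem of \cite{DM} is the following.

\begin{teo}\label{teo1}
For every $m$, the set $S_m$ is $\epsilon$-dense whenever
\[
  \epsilon\geq\min\left\{\frac1{M(A(x/2))},\ \frac{2^d}{M(A(2x))}\right\}.
\]
\end{teo}

The original proof, which is the only earlier one we know, splits $A$ into two real factors
according to the size of the roots. One factor is handled by rounding coordinates one after another,
the other by inverting a product of triangular Toeplitz matrices, and the splitting is then
optimized. Here no splitting is made. The Hahn--Banach theorem provides a single vector whose shifts
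do all the rounding, and the theorem is reduced to the inequality $M(F(x/2))\leq H(F)$, a quick
consequence of Landau's. The argument also turns the exponential dependence on $d$ into a square
root.

\begin{corollary}\label{cor1}
Let $k=[d/2]$. For every $m$, the set $S_m$ is $\epsilon$-dense whenever
\[
  \epsilon\geq\frac{\min\{2^k,\ \sqrt{e(k+1)}\}}{M(A)}.
\]
\end{corollary}

The factor $2^k$ is the one in \cite{DM}, and the second factor is smaller for all $d\geq4$. We do
not address the conjecture of \cite{DM} that the factor $1$ suffices.

We keep from \cite{DM} the initial reduction (Lemma \ref{lem:red}), the reversal of $A$, and the
device of successive rounding. The quantity that appears on the dual side is, up to reversing $A$,
the \emph{reduced height} of Dubickas and Jankauskas \cite{DJ}. Its companion, the reduced length,
was used by Dubickas \cite{Dubickas}, and lately by Chen, Ye and Zheng \cite{CYZ}, for a different
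question, namely how much the fractional parts of one recurrence must spread. Estimating a
polynomial with bounded coefficients on a circle of radius $\rho<1$ is a familiar way to locate its
zeros, see for instance \cite{BBBP}.

The next statement is an explicit form of the lower bound \cite[Theorem 2]{DM}.

\begin{teo}\label{teo2}
If $S_m$ is $\epsilon$-dense, then
\[
  \epsilon\geq\frac{m^{-d^2/(m-d)}}{M(A)}.
\]
In particular, for a fixed $\epsilon<1/M(A)$ the set $S_m$ fails to be $\epsilon$-dense for all
large $m$.
\end{teo}

As in \cite{DM}, the proof compares volumes. There the volume is taken in $\R^m$, which requires a
good basis of the lattice of integral recurrences, and hence Theorem \ref{teo3} below, Hermite normal
forms, Trench's formula and the Bump--Diaconis asymptotics for Toeplitz minors. We take the volume in
$\R^{m-d}$, where the lattice is $\Z^{m-d}$ and none of these is needed.

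Although we make no use of it, we also reprove the structure theorem \cite[Theorem 3]{DM}. Let
$\Lambda_m^{(p)}$ be the module of recurrences in $\Z_p^m$, and choose $s\in\{1,\dots,r+1\}$ such
that $\sigma_k\leq0$ for $k<s$ and $\sigma_k\geq0$ for $k\geq s$.

\begin{teo}\label{teo3}
There is exactly one $d\times m$ matrix $U$ whose rows form a basis of $\Lambda_m^{(p)}$ and which
has the following properties.
\begin{enumerate}[\rm(1)]
\item If $i\in J_k$, then $U_{i,j}=0$ unless $w_{k-1}<j\leq n+w_k$. That is, the first $d$ columns
form a block upper triangular matrix with diagonal blocks $B_k=(U_{i,j})_{i,j\in J_k}$, and the last
$d$ columns form a block lower triangular matrix with diagonal blocks
$C_k=(U_{i,n+j})_{i,j\in J_k}$.
\item For $k<s$, the block $B_k$ is the identity and $v_p(\det C_k)=-\sigma_k\ell_kn$. For
$k\geq s$, the block $C_k$ is the identity and $v_p(\det B_k)=\sigma_k\ell_kn$.
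\item For $i\in J_k$ and all $j$, we have $v_p(U_{i,j})\geq\sigma_k(i-j)$ if $k<s$, and
$v_p(U_{i,j})\geq\sigma_k(n+i-j)$ if $k\geq s$.
\end{enumerate}
\end{teo}

Weighting the coordinates by a slope is an idea of \cite{DM}. We combine it with the classical
dominant-term argument from Gauss's lemma, and so avoid Schur functions, the Jacobi--Trudi identity
and extensions of $\Q_p$.

\section{Preliminaries}

We identify a polynomial of degree less than $m$ with its vector of $m$ coefficients, the constant
term coming first. For a complex polynomial $B$, let $X_n(B)$ be the $n\times(n+\deg B)$ matrix with
rows $B,xB,\dots,x^{n-1}B$. We abbreviate $X=X_n(A)$, so that
\[
  (Xu)_j=\sum_{i=0}^d a_iu_{i+j},\qquad 1\leq j\leq n.
\]
This matrix has rank $n$, because $a_0\neq0$.

Kronecker's Theorem \cite[Chap.~III]{Cassels} is used in the following form: for
$\theta,z\in\R^m$, the point $\pi_m(z)$ lies in the closure of $\pi_m(\R\theta)$ if and only if
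$\scalar Kz\in\Z$ for each $K\in\Z^m$ with $\scalar K\theta=0$.

\begin{lemma}\label{lem:red}
The set $S_m$ is $\epsilon$-dense if and only if
\begin{equation}\label{eq:cover}
  XI_\epsilon+\Z^n=\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(\theta_1,\dots,\theta_m)$, so that $X\theta=0$. If $K\in\Z^m$ leaves the remainder
$R\in\Q[x]$ on division by $A$, then $\scalar K\theta=\scalar R\theta$, and by the independence of
$\theta_1,\dots,\theta_d$ this vanishes only for $R=0$. By Gauss's lemma, the $K$ orthogonal to
$\theta$ are therefore the integral combinations of the rows of $X$. Hence
$\overline{S_m}=\{\pi_m(z):Xz\in\Z^n\}$. So $S_m$ is $\epsilon$-dense exactly when
$Xz\in XI_\epsilon+\Z^n$ for all $z\in\R^m$, and $Xz$ ranges over the whole of $\R^n$.
\end{proof}

Let $\tilde A(x)=x^dA(1/x)$. Reversing the order of the rows and of the columns of $X$ gives
$X_n(\tilde A)$, so condition \eqref{eq:cover} is the same for $A$ and for $\tilde A$. From
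\eqref{eq:Mrho} we get $M(\tilde A)=M(A)$ and $M(\tilde A(x/2))=2^{-d}M(A(2x))$.

\section{Proof of Theorem \ref{teo1}}

We first show that density follows when $A$ has no multiple of small height.

\begin{prop}\label{prop:dual}
If $|P(0)|\leq\epsilon\,H(AP)$ for every nonzero $P\in\R[x]$, then \eqref{eq:cover} holds.
\end{prop}

\begin{proof}
Give $\R^m$ the maximum norm $H$. On the subspace $\{AP:\deg P<n\}$, the linear form
$AP\mapsto P(0)$ has norm at most $\epsilon$. By the Hahn--Banach theorem it extends to a form
$\scalar{\cdot}{g}$ on $\R^m$ with $\sum|g_i|\leq\epsilon$. Evaluating it on the rows of $X$ gives
$Xg=(1,0,\dots,0)$.

For $1\leq k\leq n$ let $g^{(k)}=(0,\dots,0,g_1,\dots,g_{m-k+1})\in\R^m$. When $j\geq k$ we have
$(Xg^{(k)})_j=(Xg)_{j-k+1}$, so $Xg^{(k)}$ has a $1$ in place $k$ and zeros after it. Given
$y\in\R^n$, we can thus choose $t_n,\dots,t_1\in[-\frac12,\frac12]$, in this order, so that
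\[
  u=t_1g^{(1)}+\dots+t_ng^{(n)}\qquad\text{satisfies}\qquad Xu\equiv y\pmod{\Z^n}.
\]
Each coordinate of $u$ has absolute value at most $\frac12\sum|g_i|\leq\epsilon/2$.
\end{proof}

\begin{lemma}\label{lem:height}
For every nonzero polynomial $F$ and every $0<\rho<1$,
\[
  \sqrt{1-\rho^2}\,M_\rho(F)\leq H(F)\qquad\text{and}\qquad M_{1/2}(F)\leq H(F).
\]
\end{lemma}

\begin{proof}
Landau's inequality for $F(\rho x)$ gives $M_\rho(F)^2\leq H(F)^2\sum_{i\geq0}\rho^{2i}$, which is
the first bound. If $F$ has no root of modulus at most $1/2$, then $M_{1/2}(F)=|F(0)|\leq H(F)$. If
it has one, raising $\rho$ from $1/2$ to $1/\sqrt2$ multiplies the corresponding factor of
\eqref{eq:Mrho} by $\sqrt2$ and decreases no other factor. Then
$M_{1/2}(F)\leq M_{1/\sqrt2}(F)/\sqrt2\leq H(F)$ by the first bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
For every nonzero $P\in\R[x]$, Lemma \ref{lem:height} gives
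\[
  H(AP)\geq M_{1/2}(A)\,M_{1/2}(P)\geq M(A(x/2))\,|P(0)|.
\]
By Proposition \ref{prop:dual}, \eqref{eq:cover} holds for $\epsilon\geq1/M(A(x/2))$. Replacing $A$
by $\tilde A$, it also holds for $\epsilon\geq2^d/M(A(2x))$. Lemma \ref{lem:red} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
One of $A$ and $\tilde A$, say $A$, has at most $k$ roots in the open unit disc. Then
$M_\rho(A)\geq\rho^kM(A)$ for $0<\rho<1$, and $\rho=1/2$ gives the factor $2^k$ by Theorem
\ref{teo1}. The first bound of Lemma \ref{lem:height} gives in the same way
\[
  H(AP)\geq\rho^k\sqrt{1-\rho^2}\,M(A)\,|P(0)|.
\]
For $\rho^2=(k+1)/(k+2)$ we have
\[
  \rho^{2k}(1-\rho^2)=\frac1{k+1}\Big(1+\frac1{k+1}\Big)^{-(k+1)}\geq\frac1{e(k+1)},
\]
and Proposition \ref{prop:dual} applies again.
\end{proof}

\begin{remark}
The proof in \cite{DM} passes through a slightly better value than $1/M(A(x/2))$, the reciprocal of
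$h=|a_d|\prod\max\{|\alpha_i|,1-|\alpha_i|\}$. Proposition \ref{prop:dual} gives this too. A largest
coefficient of a complex polynomial $G$ shows that $H((x-\gamma)G)\geq(1-|\gamma|)H(G)$, which is
the dual form of their estimate for small roots. Use this to remove from $AP$ the factors
$x-\alpha_i$ with $|\alpha_i|\leq1/2$, and bound the height of the remaining polynomial from below by
the modulus of its constant term. The result is $H(AP)\geq h|P(0)|$.
\end{remark}

\section{Integral linear recurrences of fixed length}

The recurrences in $\Q_p^m$ form a space of dimension $d$. Let $V_k$ be the subspace of those $u$
with $u_j=0$ unless $w_{k-1}<j\leq n+w_k$. It is defined by $d-\ell_k$ linear conditions, so
$\dim V_k\geq\ell_k$.

\begin{lemma}\label{lem:padic}
For nonzero $u\in V_k$, the least value of $v_p(u_j)+\sigma_kj$ is taken both at an index in $J_k$
and at an index in $n+J_k$.
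\end{lemma}

\begin{proof}
Suppose that the first index where the least value is taken is not in $J_k$. It is then $c+w_k$ for
some $1\leq c\leq n$. Consider the terms of the equation $\sum_ia_iu_{c+i}=0$. We have
\[
  v_p(a_iu_{c+i})+\sigma_kc=\big[v_p(a_i)-\sigma_ki\big]+\big[v_p(u_{c+i})+\sigma_k(c+i)\big].
\]
Both brackets are least at $i=w_k$. The first is strictly larger for $i>w_k$, by
\S\ref{sec:newton}, and the second is strictly larger for $i<w_k$. So one term has smaller valuation
than all the others, and the sum cannot vanish.

Likewise, if the last index where the least value is taken is not in $n+J_k$, it is $c+w_{k-1}$ for
some $1\leq c\leq n$. The term $i=w_{k-1}$ then gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
By Lemma \ref{lem:padic}, the projections of $V_k$ to the coordinates in $J_k$ and to those in
$n+J_k$ are injective, and so bijective. Hence $V_k$ has unique bases $(b_i)_{i\in J_k}$ and
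$(c_i)_{i\in J_k}$ with $b_{i,j}=c_{i,n+j}=\delta_{ij}$ for $j\in J_k$. Property (1) and the identity
blocks in (2) force the $i$-th row of $U$ to be $b_i$ if $k<s$ and $c_i$ if $k\geq s$. This proves
uniqueness, and we take it as the definition of $U$.

The least value in Lemma \ref{lem:padic} is $\sigma_ki$ for $b_i$ and $\sigma_k(n+i)$ for $c_i$.
Therefore, for all $j$,
\begin{equation}\label{eq:val}
  v_p(b_{i,j})\geq\sigma_k(i-j),\qquad v_p(c_{i,j})\geq\sigma_k(n+i-j),
\end{equation}
which is (3). The matrices $(b_{i,n+j})_{i,j\in J_k}$ and $(c_{i,j})_{i,j\in J_k}$ express each of
the two bases in terms of the other, so they are mutually inverse. Expanding their determinants and
using \eqref{eq:val}, we find valuations at least $-\sigma_k\ell_kn$ and $\sigma_k\ell_kn$
respectively. These valuations have sum $0$, so both bounds are equalities, and (2) follows.

Since $b_{i,j}=0$ for $j<i$ and $c_{i,j}=0$ for $j>n+i$, the bounds \eqref{eq:val} and the choice of
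$s$ show that $U$ has entries in $\Z_p$. Finally, by (1) and (2), the first $w_{s-1}$ and the last
$d-w_{s-1}$ columns of $U$ form a block diagonal matrix with two unitriangular blocks. Thus $U$ has a
$d\times d$ minor equal to $1$. Its rows are then a basis of the recurrences over $\Q_p$, and a
combination of them lies in $\Z_p^m$ only if its coefficients lie in $\Z_p$.
\end{proof}

\section{Proof of Theorem \ref{teo2}}

For a complex matrix $Y$ with $n$ rows, let $\Delta(Y)$ be the sum of the absolute values of its
$n\times n$ minors. We recall the formula for the volume of a zonotope \cite{Shephard}: if $Y$ is
real, the image under $Y$ of the unit cube has $n$-dimensional volume $\Delta(Y)$.

\begin{lemma}\label{lem:minors}
We have $\Delta(X)\leq m^{d^2}M(A)^n$.
\end{lemma}

\begin{proof}
Let $B$ be a nonzero complex polynomial of degree $q<d$. Then
\[
  X_n\big((x-\alpha)B\big)=X_n(B)\,E,\qquad E=X_{n+q}(x-\alpha).
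\]
The matrix $E$ is bidiagonal, with entries $-\alpha$ and $1$. A nonzero term in the expansion of a
minor of $E$ matches each of its rows $i$ with column $i$ or $i+1$. Such a matching preserves the
order, so there is at most one nonzero term, and every $n\times n$ minor of $E$ has modulus at most
$\max\{1,|\alpha|\}^n$. The product $X_n(B)E$ has $\binom{n+q+1}{q+1}\leq m^d$ minors of size $n$,
and the Cauchy--Binet formula applied to each of them gives
\[
  \Delta\big(X_n((x-\alpha)B)\big)\leq m^d\max\{1,|\alpha|\}^n\,\Delta\big(X_n(B)\big).
\]
Start from the constant $B=a_d$, for which $\Delta(X_n(B))=|a_d|^n$, and multiply in the $d$ linear
factors of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
If $S_m$ is $\epsilon$-dense, the integral translates of $XI_\epsilon$ cover $\R^n$ by Lemma
\ref{lem:red}. Hence
\[
  1\leq\operatorname{vol}(XI_\epsilon)=\epsilon^n\Delta(X)\leq m^{d^2}\big(\epsilon M(A)\big)^n.
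\]
Taking $n$-th roots gives the stated bound, and $m^{-d^2/(m-d)}\to1$ as $m\to\infty$.
\end{proof}

\end{document}
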